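# A short proof of Cichoń's maximum with idealized Miller null ideals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cieślak, Gappo, Martínez-Celis and Yamazoe extended Cichoń's maximum by four values, the uniformity and covering numbers of two families of idealized Miller null ideals. We give a short, self-contained proof of their theorem. One Δ-system lemma covers all the preservation arguments, and the submodel step becomes elementary when it is run on consecutive cardinals.

## 1. Introduction

For an ideal $\mathcal I$ on a countable set $Y$, let $M_{\mathcal I}$ and $K_{\mathcal I}$ be the σ-ideals on $Y^\omega$ generated, respectively, by the sets
$$\{x:\forall^\infty n\ x(n)\in\varphi(x{\restriction}n)\}\quad(\varphi:Y^{<\omega}\to\mathcal I),\qquad \{x:\forall^\infty n\ x(n)\in\varphi(n)\}\quad(\varphi:\omega\to\mathcal I).$$
Write $\mathcal N$, $\mathcal M$ and $\mathcal E$ for the null ideal, the meager ideal and the σ-ideal generated by closed null sets, all on $2^\omega$.

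Put $I_j=[2^j-1,2^{j+1}-1)$. Call $f\in\omega^\omega$ *admissible* if $f(j)\to\infty$ and $f(j)/2^j\to0$. With $(A)_j$ denoting a vertical section, let
$$\begin{aligned}
\mathcal J_L&=\{A\subseteq\omega^2:\exists k\,\forall^\infty j\ |(A)_j|\le kj\},\\
\mathrm{Fin}\otimes\mathrm{Fin}&=\{A\subseteq\omega^2:\forall^\infty j\ (A)_j\text{ is finite}\},\\
\mathcal I_L^f&=\{A\subseteq\omega:\exists k\,\forall^\infty j\ |A\cap I_j|\le kf(j)\},\\
\mathcal Z&=\{A\subseteq\omega:|A\cap I_j|/2^j\to0\}.
\end{aligned}$$
The last of these is the density zero ideal.

We prove the main theorem of [4], Theorem D, together with the clause on $\mathcal E$ from Section 5 of that paper.

**Theorem (ZFC).** *Let $\aleph_1\le\theta_1\le\dots\le\theta_{12}$ be regular, and let $\theta=\theta^{\aleph_0}\ge\theta_{12}$. Some ccc poset forces $\mathfrak c=\theta$ and the following values.*

| $i$ | equal to $\theta_i$ | equal to $\theta_{13-i}$ |
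|---|---|---|
| 1 | $\mathrm{add}(\mathcal N)$ | $\mathrm{cof}(\mathcal N)$ |
| 2 | $\mathrm{cov}(\mathcal N)$ | $\mathrm{non}(\mathcal N)$ |
| 3 | $\mathfrak b$ | $\mathfrak d$ |
| 4 | $\mathrm{non}(M_{\mathcal I_0})$ | $\mathrm{cov}(M_{\mathcal I_0})$ |
| 5 | $\mathrm{non}(K_{\mathcal I_1}),\ \mathrm{non}(M_{\mathcal I_1}),\ \mathrm{non}(\mathcal E)$ | $\mathrm{cov}(K_{\mathcal I_1}),\ \mathrm{cov}(M_{\mathcal I_1}),\ \mathrm{cov}(\mathcal E)$ |
| 6 | $\mathrm{non}(\mathcal M)$ | $\mathrm{cov}(\mathcal M)$ |

*Here $\mathcal I_0,\mathcal I_1$ are any ideals of the extension that satisfy, in the Katětov order, $\mathcal J_L\le_K\mathcal I_0\le_K\mathrm{Fin}\otimes\mathrm{Fin}$ and $\mathcal I_L^f\le_K\mathcal I_1\le_K\mathcal Z$ for some admissible $f$ of the extension.*

### Previous work

Goldstern, Mejía and Shelah [8] separated the left side of Cichoń's diagram using ultrafilter limits. Cichoń's maximum was obtained from large cardinals in [7], and without them in [6] by intersecting a forcing with elementary submodels; see also [3]. Yamazoe added the evasion number, using closed ultrafilter limits [13]. He then added $\mathrm{non}(\mathcal E)$ and $\mathrm{cov}(\mathcal E)$, using ultrafilter limits for intervals and a forcing $\mathbb{LE}$ [14].

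The proof in [4] is the only previous proof of the Theorem that I know. It inserts two new forcings into the construction of [14]. It uses all three kinds of limits, the preservation theory of good forcings, the identity $\mathrm{non}(M_{\mathcal Z})=\max\{\mathfrak b,\mathrm{non}(\mathcal E)\}$ and its dual, and the submodel method of [6].

### What is new

We keep the plan of a long iteration followed by a restriction to a submodel, and simplify it in three ways.

1. **The iterands.** The two forcings of [4] and the forcing $\mathbb{LE}$ are replaced by instances of one scheme, ordered by inclusion. Common extensions are unions, and one short lemma supplies their limits.
2. **Preservation.** All six rows follow from one statement about Δ-systems, Lemma 6. We need no goodness theory, no iteration of limits for intervals, and no ZFC computation of $\mathrm{non}(M_{\mathcal Z})$.
3. **The submodels.** We use models of consecutive cardinalities. Their finite intersections then belong to the final model (Lemma 7). This removes the uncountable closure requirements and the analysis of directed orders in [6, 3]. It also lets both steps run under the same cardinal arithmetic.

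Several ideas are borrowed. Lemma 4 is a form of the ultrafilter construction of [8]. Taking a limit twice comes from [13, 4], and averaging conditions from [10, 11]. The counting argument for random forcing goes back to [9], and the use of concatenation to [12]. The chains of models come from [6]. The induction in Lemma 7 is the one familiar from Kuratowski's free set theorem.

None of those results is assumed. Beyond textbook forcing, we use two classical theorems.

* **Bartoszyński** (see [1, §5]). The bounding and dominating numbers of the level 1 relation below are $\mathrm{add}(\mathcal N)$ and $\mathrm{cof}(\mathcal N)$.
* **Engelking–Karłowicz** [5]. If $\mu^{\aleph_0}=\mu$ and $\lambda\le2^\mu$, there is a family of at most $\mu$ functions $\lambda\to\mu$ such that every countable partial function from $\lambda$ to $\mu$ extends to one of them.

## 2. Reduction to Borel relations

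Let $R$ be a relation $x\sqsubset y$, read "the response $y$ bounds the challenge $x$". Then $\mathfrak b(R)$ is the least size of a set of challenges with no common bound. Dually, $\mathfrak d(R)$ is the least size of a set of responses containing a bound for each challenge. We use the following Borel relations.

* **Level 1:** $x\in\omega^\omega$, $y(n)\in[\omega]^{\le n}$ for all $n$, and $x(n)\in y(n)$ for almost all $n$.
* **Level 2:** $x$ codes a $G_\delta$ null set, and $y\in2^\omega$ lies outside it.
* **Level 3:** $x\le^*y$ in $\omega^\omega$.
* **Level 4:** membership for $M_{\mathcal J_L}$ and for $M_{\mathrm{Fin}\otimes\mathrm{Fin}}$.
* **Level 5:** membership for $K_{\mathcal I_L^f}$ with $f$ admissible, for $M_{\mathcal Z}$, and for $\mathcal E$.
* **Level 6:** membership for $\mathcal M$.

"Membership" means that $x$ lies in the set coded by $y$. For $\mathcal E$ and $\mathcal M$, the response $y$ codes an increasing union of closed sets in the ideal. For $M_{\mathcal I}$ and $K_{\mathcal I}$, it is a function $\varphi$ as above. Countably many generators of these ideals are contained in a single one, by taking diagonal finite unions of the functions $\varphi$. So in each membership relation $\mathfrak b(R)$ is the uniformity and $\mathfrak d(R)$ the covering number.

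Suppose $\pi$ witnesses $\mathcal I\le_K\mathcal J$, that is, $\pi^{-1}[A]\in\mathcal J$ for all $A\in\mathcal I$. Under $x\mapsto\pi\circ x$, the generator of $M_{\mathcal I}$ given by $\varphi$ pulls back to the generator of $M_{\mathcal J}$ given by $s\mapsto\pi^{-1}[\varphi(\pi\circ s)]$. Hence
$$\mathrm{non}(M_{\mathcal I})\le\mathrm{non}(M_{\mathcal J}),\qquad \mathrm{cov}(M_{\mathcal I})\ge\mathrm{cov}(M_{\mathcal J}).$$
The same holds for $K$, and also $K_{\mathcal I}\subseteq M_{\mathcal I}$. It therefore suffices to force $\mathfrak c=\theta$ and
$$\mathfrak b(R)=\theta_i,\qquad\mathfrak d(R)=\theta_{13-i}\qquad\text{for every }R\text{ of level }i.\tag{1}$$

When convenient we identify $\omega$ with $\omega^2$ by a fixed bijection, or with $2^{<\omega}$ so that $I_j$ is the set of strings of length $j$.

## 3. The iterands

We define posets $\mathbb S_1,\dots,\mathbb S_6$, each covered by countably many nonempty *pieces*.

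The poset $\mathbb S_1$ consists of sequences $(A_t)_{t<\omega}$ with $A_t\in[\omega]^{\le t}$ and $\sup_t|A_t|<\infty$. Stronger conditions have larger sets. Two conditions bounded in size by $k$ and agreeing below $2k$ are compatible, so $\mathbb S_1$ is ccc. It has a single piece.

The poset $\mathbb S_2$ is random forcing, consisting of the closed subsets of $2^\omega$ of positive measure. Its pieces are given by "measure at least $1/e$", for integers $e\ge1$. Among any $n$ members of such a piece, at least $n/e$ have a common extension, as one sees by integrating the sum of their indicator functions.

For $3\le i\le6$, a condition of $\mathbb S_i$ is a pair $(\sigma,A)$ such that:

* $\sigma$ is a finite partial function from $T$ to $\omega$;
* $A=(A_t)_{t\in T}$ is a family of finite subsets of $Y$, of finite *width*;
* $A_t$ *obeys* $\sigma(t)$ for each $t\in\operatorname{dom}\sigma$.

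The parameters are as follows. The poset $\mathbb S_5$ depends on an admissible $f$.

| $i$ | $Y$ | $T$ | $A$ has width $\le k$ | $F$ obeys $n$ |
|---|---|---|---|---|
| 3 | $\omega$ | $\omega$ | always | $F\subseteq n$ |
| 4 | $\omega^2$ | $Y^{<\omega}$ | $\{t^\frown y:t\in T,\ y\in A_t\}$ has no $k+1$ pairwise incomparable nodes | $\forall j\ge n\ \lvert(F)_j\rvert\le j$ |
| 5 | $\omega$ | $\omega$ | $\forall t\ \lvert A_t\rvert\le k$ | $\forall j\ge n\ \lvert F\cap I_j\rvert\le f(j)$ |
| 6 | $\omega$ | $\omega$ | $\forall t\ \lvert A_t\rvert\le k^{t+1}$ | $n\notin F$ |

Put $(\tau,B)\le(\sigma,A)$ if $\tau\supseteq\sigma$ and $B_t\supseteq A_t$ for all $t$. In each case width is subadditive under coordinatewise unions. For $i=4$, width $\le k$ implies $|A_t|\le k$.

A piece is obtained by fixing $\sigma$, the restriction $A{\restriction}\operatorname{dom}\sigma$, and a bound $k$ on the width. Pieces are centered, since we can take unions. We enumerate the nonempty pieces by listing these finite data in a fixed order. Except for the dependence of $\mathbb S_5$ on $f$, the list is the same in every model.

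Throughout, $\chi$ denotes a sufficiently large regular cardinal. Let $\mathfrak M\prec H(\chi)$, with $f\in\mathfrak M$ if $i=5$. If finitely many members of $\mathbb S_i\cap\mathfrak M$ have a common extension, they have one in $\mathfrak M$. In particular, $\mathbb S_i\cap\mathfrak M$ is ccc.

**Lemma 1.** *For each relation of level $i$ (with the given $f$, where relevant), $\mathbb S_i\cap\mathfrak M$ adds a bound for all challenges in $\mathfrak M$.*

*Proof.* By elementarity, all the extensions below can be made in $\mathfrak M$.

For $i=1$, given $x$ and a condition with all $|A_t|\le k$, add $x(t)$ to $A_t$ for every $t>k$. So the union of the generic filter is a bound.

For $i=2$, every condition has an extension disjoint from a given null set. By compactness the members of the generic filter have a common point, and it is a bound.

For $i\ge3$, let $g$ and $\varphi$ be the unions of the first and second coordinates of the generic filter. Every finite set obeys some number, so $g$ is total. Every finite subset of $\varphi(t)$ obeys $g(t)$.

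Given $x\in Y^\omega\cap\mathfrak M$, we may add $x(t)$ to $A_t$ for all $t\notin\operatorname{dom}\sigma$. For $i=4$ we instead add $x(n)$ to $A_{x\restriction n}$ whenever $x{\restriction}n\notin\operatorname{dom}\sigma$. The width grows by at most one. Thus, for almost all $n$, we have $x(n)\in\varphi(n)$, or $x(n)\in\varphi(x{\restriction}n)$ when $i=4$. Consequently:

* For $i=3$, $g$ dominates $\omega^\omega\cap\mathfrak M$.
* For $i=4$, $\varphi$ takes values in $\mathcal J_L\subseteq\mathrm{Fin}\otimes\mathrm{Fin}$.
* For $i=5$, $\varphi$ takes values in $\mathcal I_L^f\subseteq\mathcal Z$.
* For $i=6$, $\omega^\omega\cap\mathfrak M$ lies in the meager set of functions eventually different from $g$. This suffices, as $\omega^\omega$ is canonically homeomorphic to a co-countable subset of $2^\omega$.

It remains to treat $\mathcal E$. In $\mathbb S_5$, the set $A_t$ obeys $t$ for all large $t$, because $f\to\infty$. By density, $g(t)=t$ infinitely often, and for these $t$ we have $|\varphi(t)\cap I_t|\le f(t)$. Since $f(t)/2^t\to0$, the set $\{z\in2^\omega:\forall^\infty t\ z{\restriction}t\in\varphi(t)\}$ is a countable union of closed null sets. It contains every $z\in2^\omega\cap\mathfrak M$: take $x(t)=z{\restriction}t$ above. ∎

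**Lemma 2 (limits).** *Let $i\in\{4,5,6\}$ and let $D$ be a nonprincipal ultrafilter on $\omega$. To each sequence $\bar q=(q_m)_{m<\omega}$ lying in one piece of $\mathbb S_i$ we can definably assign a condition $\lim_D\bar q$ so that:*

1. *if $r\le\lim_D\bar q^{\,a}$ for all $a<n$, then for $D$-almost all $m$ the conditions $r,q^0_m,\dots,q^{n-1}_m$ have a common extension;*
2. *for $i=5,6$, the limit lies in the same piece as the sequence.*

*Proof.* Write $q_m=(\sigma,A^m)$, with widths at most $k$, and put
$$A^\infty_t=\{y:y\in A^m_t\text{ for }D\text{-almost all }m\}.$$
Each finite part of $A^\infty$ is contained in some $A^m$, so $A^\infty$ has width at most $k$. Thus $(\sigma,A^\infty)$ lies in the given piece. For $i=5,6$ this is the limit.

For $i=4$, call $(t,j)$ a *leak* if $A^m_t\setminus A^\infty_t$ meets $\{j\}\times\omega$ for $D$-almost all $m$. There are at most $k$ leaks. Indeed, suppose $(t_b,j_b)$, $b\le k$, are distinct leaks, and choose witnesses $y^m_b$ for $D$-almost all $m$. No fixed $y$ equals $y^m_b$ for $D$-almost all $m$, since it would then belong to $A^\infty_{t_b}$. So for some $m$, none of the $y^m_b$ occurs as an entry of any of $t_0,\dots,t_k$. The $k+1$ distinct nodes $t_b{}^\frown y^m_b$ are then pairwise incomparable, a contradiction.

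No leak has $t\in\operatorname{dom}\sigma$. Extend $\sigma$ to $\sigma^\infty$ by assigning to each $t$ occurring in a leak the least number that $A^\infty_t$ obeys and that exceeds every $j$ for which $(t,j)$ is a leak. The limit is $(\sigma^\infty,A^\infty)$.

For (1), let $r=(\tau,B)$, and let $B^m$ be the union of $B$ with the second coordinates of the $q^a_m$. The widths of the $B^m$ have a common bound $K$. It suffices to show, for each $t\in\operatorname{dom}\tau$, that $B^m_t$ obeys $\tau(t)$ for $D$-almost all $m$. Then $(\tau,B^m)$ is the common extension.

For $i=6$, this holds because $\tau(t)$ lies in none of the limit sets at $t$.

For $i=4,5$, we have $|B^m_t|\le K$. So only finitely many $j\ge\tau(t)$ need checking, namely those with $j<K$ or with $f(j)<K$, respectively. For each such $j$ and $D$-almost all $m$, the sets $B^m_t$ and $B_t$ agree on $\{j\}\times\omega$ or on $I_j$, respectively. For $i=4$ the reason is that $j\ge\tau(t)$, so $(t,j)$ is not a leak of any of the sequences. For $i=5$ the reason is that $I_j$ is finite. ∎

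The exponential widths in $\mathbb S_6$ are chosen for the next lemma.

**Lemma 3 (averages).** *For each piece $C$ of $\mathbb S_6$ and each integer $d\ge1$ there is a piece $C'$ with the following property. Every nonempty finite family $(q_l)_{l\in I}$ in $C$ has an average $q\in C'$ such that each $r\le q$ has an extension below all but at most $|I|/d$ of the $q_l$.*

*Proof.* Let $k$ be the width bound of $C$, and obtain $C'$ by replacing it with $2dk$. Write $q_l=(\sigma,A^l)$ and put
$$A_t=\Big\{y:|\{l\in I:y\in A^l_t\}|\ge\frac{|I|}{d\,2^{t+1}}\Big\}.$$
Counting gives $|A_t|\le d\,2^{t+1}k^{t+1}\le(2dk)^{t+1}$. On $\operatorname{dom}\sigma$, the family $A$ agrees with every $A^l$. Hence $q=(\sigma,A)\in C'$.

Let $(\tau,B)\le q$. For each $t\in\operatorname{dom}\tau$ we have $\tau(t)\notin A_t$. So at most $\sum_t|I|/(d\,2^{t+1})\le|I|/d$ indices $l$ satisfy $\tau(t)\in A^l_t$ for some $t$. Add all the other $A^l$ to $B$. ∎

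## 4. The iteration

Put $\nu_j=\theta^{+j}$ for $0\le j\le13$, and $\mu_i=\nu_{2i-1}$ for $1\le i\le6$. By Hausdorff's formula, $\nu_j^{\aleph_0}=\nu_j$. Until Section 6 we assume
$$2^{\nu_1}=2^{\nu_{12}}=:\lambda.\tag{2}$$

**Proposition.** *There is a ccc poset $\mathbb P$ such that, for every relation $R$ of level $i$ (with $f$ given by any name for an admissible function):*

**(a)** *$\mathbb P$ forces $\mathfrak b(R)>\mu_i$.*

**(b)** *There are names $\dot x_\alpha$ $(\alpha<\lambda)$ for challenges such that, for every name $\dot y$ for a response, the set*
$$E(\dot y)=\{\alpha:\text{some condition forces }\dot x_\alpha\sqsubset\dot y\}$$
*has size at most $\mu_i$.*

### 4.1. Construction

The poset $\mathbb P$ is a finite support iteration $(\mathbb P_\xi,\dot{\mathbb Q}_\xi:\xi<\lambda)$. We write $G_\xi$ and $G(\xi)$ for the generic filters on $\mathbb P_\xi$ and $\mathbb Q_\xi$. Members of the iterands are coded by reals, and we use nice names for reals throughout. Thus $|\mathbb P|\le\lambda$.

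Fix an Engelking–Karłowicz family $\mathcal H$ of $\mu_3$ functions $\lambda\to\mu_3$. Once $\mathbb P_\xi$ is defined, Lemma 4 below provides $\mathbb P_\xi$-names $\dot D^h_\xi$ $(h\in\mathcal H)$ for ultrafilters. We then define the next iterand.

Stage $2\alpha$ has *type 0*. It adds a Cohen real $c_\alpha\in\omega^\omega$, and $\Sigma_{2\alpha}$ is the set of check names for members of $\omega^{<\omega}$.

At an odd stage $\xi$, bookkeeping supplies a *type* $i\in\{1,\dots,6\}$ and at most $\mu_i$ many $\mathbb P_\xi$-names for reals. If $i=5$ it also supplies a name for $f$. Choose a countably closed $\mathfrak M_\xi\prec H(\chi)$ of size $\mu_i$ containing these names, $\mathbb P_\xi$, and, if $i\ge4$, every $\dot D^h_\xi$. Let
$$\mathbb Q_\xi=\mathbb S_i\cap\mathfrak M_\xi[G_\xi].$$
Let $\Sigma_{\xi,k}$ be the set of names in $\mathfrak M_\xi$ that the trivial condition forces into the $k$-th piece, and let $\Sigma_\xi=\bigcup_k\Sigma_{\xi,k}$. Pieces are nonempty, so by mixing names every member of $\mathbb Q_\xi$ has a name in $\Sigma_\xi$.

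We have $\lambda^{\mu_6}=\lambda$, and hence $\operatorname{cf}\lambda>\mu_6$. So the usual bookkeeping treats every set of at most $\mu_i$ many $\mathbb P$-names for reals at some stage of type $i$, together with any prescribed name for $f$. Lemma 1 then gives (a).

Call $p$ *plain* if $p(\xi)\in\Sigma_\xi$ for all $\xi\in\operatorname{dom}p$. Plain conditions are dense, by induction on the length of the iteration. Every finite function with $p(\xi)\in\Sigma_\xi$ is a condition, and it belongs to $G$ exactly when each $p(\xi)$ is evaluated into $G(\xi)$. For a sequence $\bar p$ of conditions, put
$$W(\bar p)=\{m:p_m\in G\}.$$
All sequences of conditions of $\mathbb P$, or of names, considered below belong to the ground model.

The *cells* of $\Sigma_\xi$ are its singletons if $\xi$ has type at most 3, and the sets $\Sigma_{\xi,k}$ otherwise. Each cell is forced to be centered. Enumerate the cells in type $\mu_3$, allowing repetitions. A plain $p$ *follows* $h$ if $p(\xi)$ lies in cell number $h(\xi)$ for every $\xi\in\operatorname{dom}p$. By the choice of $\mathcal H$, countably many plain conditions with pairwise disjoint domains always follow a common $h\in\mathcal H$.

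**Lemma 4.** *For each $h\in\mathcal H$ we can recursively choose $\mathbb P_\xi$-names $\dot D^h_\xi$ $(\xi\le\lambda)$ for an increasing sequence of nonprincipal ultrafilters on $\omega$, so that the following are forced.*

* **(D1)** *If the conditions $p_m\in\mathbb P_\xi$ follow $h$ and have pairwise disjoint domains, then $W(\bar p)\in D^h_\xi$.*
* **(D2)** *If $\xi$ has type at least 4, $\bar q$ is a sequence in one $\Sigma_{\xi,k}$, and $\lim_{D^h_\xi}\bar q\in G(\xi)$, then $\{m:q_m\in G(\xi)\}\in D^h_{\xi+1}$.*

In (D2), both $\bar q$ and $\dot D^h_\xi$ belong to $\mathfrak M_\xi$. So the limit lies in $\mathbb Q_\xi$, and for types 5 and 6 it has a name in $\Sigma_{\xi,k}$.

*Proof.* Start with any nonprincipal ultrafilter. At each later step it suffices to check that the required sets, together with the earlier ultrafilters, have the finite intersection property.

At a successor step, work in $V[G_\xi]$. Let $U\in D^h_\xi$, and let $r\in\mathbb Q_\xi$ extend the limits of finitely many sequences as in (D2). By Lemma 2, for some $m\in U$ there is an extension of $r$ below the $m$-th terms of all these sequences. By density we obtain the finite intersection property. Requirement (D1) persists automatically, since at most one $p_m$ has $\xi$ in its domain.

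At a limit step $\xi$, take $r\in\mathbb P_\xi$, a name $\dot U$ for a member of an earlier ultrafilter, and finitely many sequences $\bar p^{\,a}$ as in (D1). We may assume that, for some $\eta<\xi$, we have $r\in\mathbb P_\eta$ and $\dot U$ is a $\mathbb P_\eta$-name for a member of $D^h_\eta$. By (D1) at $\eta$, there are $m$ and $r'\le r$ in $\mathbb P_\eta$ such that $r'$ forces $m\in\dot U$ and extends every $p^a_m{\restriction}\eta$. At each coordinate from $\eta$ on, the values of the $p^a_m$ lie in one cell. Appending names for their common extensions to $r'$ gives a condition forcing $m\in\dot U\cap\bigcap_aW(\bar p^{\,a})$. ∎

### 4.2. Δ-systems

A sequence $\bar p=(p_m)_{m<\omega}$ of plain conditions is *$i$-uniform* if its domains form a Δ-system with root $\nabla$ and, for every $\xi\in\nabla$:

* if $\xi$ has type at most $i$, then $p_m(\xi)$ does not depend on $m$;
* otherwise, all the $p_m(\xi)$ lie in one set $\Sigma_{\xi,k}$.

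The *tail* of $p_m$ is its restriction to the complement of $\nabla$.

**Lemma 5.** *If $i\ge3$ and $\bar p$ is $i$-uniform, some condition $p^\infty$ with domain $\nabla$ forces that $W(\bar p)$ is infinite. At coordinates of type at most $i$ it takes the constant value. At the remaining coordinates of type 5 or 6, its value lies in the same $\Sigma_{\xi,k}$ as the $p_m(\xi)$.*

*Proof.* Choose $h$ followed by all the tails. Let $p^\infty(\xi)$ be the constant value if $\xi$ has type at most $i$, and a name in $\mathfrak M_\xi$ for the $D^h_\xi$-limit of the $p_m(\xi)$ otherwise. By (D1) for the tails and (D2) for the root, $p^\infty$ forces that $W(\bar p)$ is a finite intersection of members of $D^h_\lambda$. ∎

In the extension, call $W\subseteq\omega$ *$(i,n)$-small* if it satisfies the $i$-th of the following conditions.

1. $|W|\le n$.
2. $\{0,\dots,2^n-1\}\not\subseteq W$.
3. $W$ is finite.
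4. $W\in\mathrm{Fin}\otimes\mathrm{Fin}$.
5. $W\in\mathcal Z$.
6. $W$ is disjoint from some infinite ground-model subset of $\omega$.

**Lemma 6.** *If $\bar p$ is $i$-uniform and $n<\omega$, some condition forces that $W(\bar p)$ is not $(i,n)$-small.*

*Proof.* **Case $i=1$.** Choose $e$ so that all values at root coordinates of type 2 are forced to have measure at least $1/e$. Start with $(n+1)e^{|\nabla|}$ terms. Go through the union of their domains in increasing order, building a common extension of the terms that we keep. At a root coordinate of type 2, strengthen the part already built to decide a subfamily, of proportion at least $1/e$, whose values have a common extension. Keep only that subfamily. At any other coordinate the values are equal, or lie in a centered piece, or come from a single term, so nothing is discarded. At least $n+1$ terms survive.

**Case $i=2$.** At each root coordinate the values are equal or lie in a centered piece. So any finitely many terms have a common extension.

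**Case $i=3$.** This is Lemma 5.

**Case $i=4$.** Index the sequence as $(p_{a,b})_{a,b<\omega}$. For each $a$, Lemma 5 gives $p^\infty_a$ forcing that $p_{a,b}\in G$ for infinitely many $b$. The sequence $(p^\infty_a)_a$ is again 4-uniform. By Lemma 5, some condition forces $p^\infty_a\in G$ for infinitely many $a$.

**Case $i=5$.** Let $d=2|\nabla|+1$. Define $q_j$ as follows. Outside the root, it is the union of the tails of the $p_l$ with $l\in I_j$. At root coordinates of type at most 5, it takes the constant value. At a root coordinate $\xi$ of type 6, it is a name in $\mathfrak M_\xi$ for the average of $(p_l(\xi))_{l\in I_j}$.

By Lemma 3 and density, $q_j$ forces that each root coordinate excludes at most $|I_j|/d$ indices of $I_j$ from $W(\bar p)$. Thus
$$q_j\Vdash|W(\bar p)\cap I_j|\ge|I_j|/2.$$
The piece $C'$ in Lemma 3 does not depend on $j$, so $(q_j)_j$ is 5-uniform. By Lemma 5, some condition forces $q_j\in G$ for infinitely many $j$.

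**Case $i=6$.** All the $p_m$ have the same restriction $q$ to the root. Every $r\le q$ is compatible with each $p_m$ whose tail avoids $\operatorname{dom}r$, hence with almost all $p_m$. So $q$ forces that $W(\bar p)$ meets every infinite ground-model subset of $\omega$. ∎

### 4.3. Proof of (b)

We define challenges $x_\alpha$ from the Cohen reals $c_\alpha$. To each response $y$ we attach a function $\varphi_y$ on $\omega^{<\omega}$ such that every $\varphi_y(s)$ is $(i,|s|)$-small and
$$x_\alpha\sqsubset y\quad\Longrightarrow\quad\forall^\infty n\ \ c_\alpha(n)\in\varphi_y(c_\alpha{\restriction}n).\tag{3}$$

* At levels 1 and 3, take $x_\alpha=c_\alpha$. Put $\varphi_y(s)=y(|s|)$ at level 1, and $\varphi_y(s)=\{0,\dots,y(|s|)\}$ at level 3.
* For the ideals $M_{\mathcal I}$ and $K_{\mathcal I}$, take $x_\alpha=c_\alpha$. Put $\varphi_y(s)=y(s)$ or $\varphi_y(s)=y(|s|)$, respectively.
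* At level 2, cut $y\in2^\omega$ into consecutive blocks of lengths $0,1,2,\dots$, and read the block of length $n$ as a number $y^*(n)<2^n$. Let $x_\alpha$ code the null set $\{y:\exists^\infty n\ y^*(n)=c_\alpha(n)\}$. Put $\varphi_y(s)=\omega\setminus\{y^*(|s|)\}$.
* For $\mathcal E$ and $\mathcal M$, view the values of $c_\alpha$ as binary strings, and let $x_\alpha\in2^\omega$ be their concatenation. Write $\hat s$ for the concatenation of a finite sequence $s$ of strings. If $y$ codes the increasing union $\bigcup_nF_n$, put
$$\varphi_y(s)=\{u\in2^{<\omega}:[\hat s^\frown u]\cap F_{|s|}\ne\emptyset\}.$$
If $F_{|s|}$ is closed and null, this set has density zero. If $F_{|s|}$ is nowhere dense, it omits all extensions of some string.

Suppose that $|E(\dot y)|>\mu_i$. For each $\alpha\in E(\dot y)$, use (3) to choose a plain $p_\alpha$, with Cohen coordinate $p_\alpha(2\alpha)=s_\alpha$, such that
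$$p_\alpha\Vdash\forall n\ge|s_\alpha|\ \ c_\alpha(n)\in\varphi_{\dot y}(c_\alpha{\restriction}n).$$
Apply the Δ-system lemma to $\mu_i^+$ of these conditions. We have $|\Sigma_\xi|\le\mu_i$ at coordinates of type at most $i$, and there are countably many pieces at the others. So we can extract an $i$-uniform sequence $(p_{\alpha_m})_m$ in which all $s_{\alpha_m}$ equal one $s$ and no $2\alpha_m$ lies in the root.

Obtain $q_m$ from $p_{\alpha_m}$ by extending coordinate $2\alpha_m$ to $s^\frown m$. Then $\bar q$ is still $i$-uniform, and $q_m\Vdash m\in\varphi_{\dot y}(s)$. So it is forced that $W(\bar q)\subseteq\varphi_{\dot y}(s)$, and hence that $W(\bar q)$ is $(i,|s|)$-small. This contradicts Lemma 6 and proves the Proposition. ∎

## 5. Restriction to a submodel

Fix a well-order $\lhd$ of $H(\chi)$. In this section a *model* is a countably closed elementary submodel of $(H(\chi),\in,\lhd)$ that contains the iteration and all ordinals $\le\theta$. The structure has definable Skolem functions, so an intersection of models is a model.

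Put $\delta_0=1$ and, for $1\le i\le6$,
$$\delta_{2i-1}=\theta_i,\qquad\delta_{2i}=\theta_{13-i}.$$
For $j=12,11,\dots,0$ in this order, and by recursion on $\alpha<\delta_j$, choose a model $N^j_\alpha\supseteq\nu_j$ of size $\nu_j$ that has every previously chosen model as an element. This is possible because $\nu_j^{\aleph_0}=\nu_j$ and at most $\theta$ models are chosen.

For fixed $j$ these models form an increasing chain. Its union $N^j$ is a model, since $\delta_j$ is 1 or is regular and uncountable. Define
$$N=\bigcap_{j\le12}N^j,\qquad\mathbb P^*=\mathbb P\cap N.$$

The model $N$ has size $\theta$. By elementarity, compatibility is the same in $\mathbb P^*$ as in $\mathbb P$, so $\mathbb P^*$ is ccc. Each maximal antichain of $\mathbb P^*$ belongs to $N$ and is therefore maximal in $\mathbb P$. Thus $\mathbb P^*$ is a complete suborder of $\mathbb P$, and its nice names for reals are exactly the nice $\mathbb P$-names in $N$. The two posets force the same Borel statements about these names.

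There are $\theta$ such names, and they include names for the $c_\alpha$ with $\alpha<\theta$. So $\mathbb P^*$ forces $\mathfrak c=\theta$.

For $1\le j\le12$, $\alpha<\delta_j$ and $\eta\in\prod_{l=j}^{12}\delta_l$, put
$$\gamma^j_\alpha=N^j_\alpha\cap\nu_{j+1},\qquad N_\eta=\bigcap_{l=j}^{12}N^l_{\eta(l)}.$$
Since $\nu_j\subseteq N^j_\alpha$ and $\nu_{j+1}=\nu_j^+$, the set $\gamma^j_\alpha$ is an ordinal below $\nu_{j+1}$.

**Lemma 7.** *Every $\gamma^j_\alpha$ and every $N_\eta$ is an element of $N$.*

*Proof.* For $l\le j$ we have $N^j_\alpha\in N^l$, so $\gamma^j_\alpha\in N^l$. For $l>j$ we have $\gamma^j_\alpha\in\nu_{j+1}\subseteq N^l$.

For $N_\eta$, use downward induction on $j$. If $j=12$, then $N_\eta=N^{12}_{\eta(12)}$ belongs to every $N^l$. If $j<12$, let $B=\bigcap_{l>j}N^l_{\eta(l)}$. This set has size $\nu_{j+1}$. It belongs to $N$ by induction, and to $N^j_{\eta(j)}$ by construction. The $\lhd$-least bijection $e:\nu_{j+1}\to B$ therefore belongs to both models. Hence
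$$N_\eta=B\cap N^j_{\eta(j)}=e[\gamma^j_{\eta(j)}]\in N.\qquad∎$$

We now verify (1). Let $R$ be a relation of level $i$ in the $\mathbb P^*$-extension. If it has a parameter $f$, fix a name for $f$ in $N$ that is forced to be admissible.

**First, $\mathfrak b(R)\ge\theta_i$ and $\mathfrak d(R)\le\theta_{13-i}$.** Let $\eta$ range over $\prod_{l=2i-1}^{12}\delta_l$. Then $|N_\eta|=\mu_i$ and $N_\eta\in N$. By (a) and elementarity, some name $\dot y_\eta\in N$ is forced to bound every challenge that has a name in $N_\eta$.

Every name in $N$ belongs to some $N_\eta$, and $N_\eta$ increases with each coordinate of $\eta$. The factors $\delta_l$ are the regular cardinals $\theta_i,\dots,\theta_{13-i}$, and they remain regular in the ccc extension. So any fewer than $\theta_i$ challenges are bounded by a single $y_\eta$, and there are only $\theta_{13-i}$ indices $\eta$.

**Second, $\mathfrak b(R)\le\theta_i$ and $\mathfrak d(R)\ge\theta_{13-i}$.** By elementarity, take the sequence $(\dot x_\alpha)_{\alpha<\lambda}$ of (b) in $N$. Let $j\in\{2i-1,2i\}$. For $\beta<\delta_j$, put $\dot z_\beta=\dot x_{\gamma^j_\beta}$. This is defined because $\nu_{13}\le\lambda$, and it belongs to $N$ by Lemma 7.

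Let $\dot y\in N$ name a response. Then $E(\dot y)\in N^j_\alpha$ for some $\alpha<\delta_j$. Since $|E(\dot y)|\le\mu_i\le\nu_j$, we have $E(\dot y)\subseteq N^j_\alpha$. For $\beta\ge\alpha$ the ordinal $\gamma^j_\beta$ is not in $N^j_\alpha$, so it is forced that $\dot z_\beta\not\sqsubset\dot y$.

Thus each response bounds $z_\beta$ only for boundedly many $\beta<\delta_j$. As $\delta_j$ is regular, $\mathfrak b(R)\le\delta_j\le\mathfrak d(R)$. The two choices of $j$ give the two inequalities.

This proves the Theorem under assumption (2), with a poset of size $\theta$.

## 6. Removing the cardinal arithmetic

We finish by absoluteness, in the spirit of an observation of Glazer recorded in [2].

In an arbitrary ground model $V$, let $\rho=(2^\theta)^{+12}$ and $\kappa=2^\rho$. Force with the partial functions from $\kappa$ to $2$ of size at most $\theta$, and call the extension $V'$. This forcing has size $\kappa$, adds no $\theta$-sequences of ordinals, and is $(2^\theta)^+$-cc. So the hypotheses of the Theorem still hold in $V'$, and there $\theta^{+12}\le\rho$. In $V'$ we have $2^{\theta^+}\ge\kappa$ by genericity, and $2^\rho\le\kappa$ by counting nice names. Hence (2) holds in $V'$.

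Construct $\mathbb P^*$ in $V'$, and take its underlying set to be $\theta$. Since $V$ and $V'$ have the same subsets of $\theta$, the poset $\mathbb P^*$ belongs to $V$ and is ccc there. The two models also have the same nice $\mathbb P^*$-names for subsets of $\theta$.

Let $G$ be $\mathbb P^*$-generic over $V'$. Then $V[G]$ and $V'[G]$ have the same subsets of $\theta$. As $\mathfrak c=\theta$ in $V'[G]$, they have the same reals, the same sets of reals and the same cardinals up to $\theta$. Therefore $\mathfrak c=\theta$ and (1) hold in $V[G]$. Since $G$ can be taken to contain any given condition, $\mathbb P^*$ forces these statements over $V$. The Theorem follows. ∎

## References

1. A. Blass, *Combinatorial cardinal characteristics of the continuum*, in Handbook of Set Theory, Springer, 2010, 395–489.
2. J. Brendle, M. A. Cardona, D. A. Mejía, *Separating cardinal characteristics of the strong measure zero ideal*, arXiv:2309.01931.
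3. M. A. Cardona, D. A. Mejía, *Forcing constellations of Cichoń's diagram by using the Tukey order*, arXiv:2203.00615.
4. A. Cieślak, T. Gappo, A. Martínez-Celis, T. Yamazoe, *Cardinal invariants of idealized Miller null sets*, arXiv:2601.07428.
5. R. Engelking, M. Karłowicz, *Some theorems of set theory and their topological consequences*, Fund. Math. 57 (1965), 275–285.
6. M. Goldstern, J. Kellner, D. A. Mejía, S. Shelah, *Cichoń's maximum without large cardinals*, J. Eur. Math. Soc. 24 (2022), 3951–3967.
7. M. Goldstern, J. Kellner, S. Shelah, *Cichoń's maximum*, Ann. of Math. 190 (2019), 113–143.
8. M. Goldstern, D. A. Mejía, S. Shelah, *The left side of Cichoń's diagram*, Proc. Amer. Math. Soc. 144 (2016), 4025–4042.
9. A. Kamburelis, *Iterations of Boolean algebras with measure*, Arch. Math. Logic 29 (1989), 21–28.
10. J. Kellner, S. Shelah, A. Tănasie, *Another ordering of the ten cardinal characteristics in Cichoń's diagram*, Comment. Math. Univ. Carolin. 60 (2019), 61–95.
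11. D. A. Mejía, *Anatomy of $\tilde{\mathbb E}$*, arXiv:2402.04706.
12. M. Sabok, J. Zapletal, *Forcing properties of ideals of closed sets*, J. Symbolic Logic 76 (2011), 1075–1095.
13. T. Yamazoe, *Cichoń's maximum with evasion number*, arXiv:2401.14600.
14. T. Yamazoe, *Cichoń's maximum with cardinals of the closed null ideal*, arXiv:2412.09069.
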